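# SUSY QCD and the Basin of the Tracker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which initial conditions lead supersymmetric QCD with $N_f<N_c$ to its quintessence tracker solution, and how closely the tracker is followed at any epoch up to the present. We keep the whole complex meson matrix, radiation, matter and the gravitational back-reaction of the scalars, and allow arbitrary initial data. An exact identity for a "freezing radius" gives upper and lower bounds on the distance from the tracker, and hence a necessary and sufficient condition for tracking. For real diagonal vacuum expectation values and $N_f/N_c\le 2/3$ the two bounds agree up to a constant factor. It follows that approximate flavor symmetry of the initial state is not necessary. We also obtain the sharp nonlinear convergence rate in the presence of a Hubble-induced mass, in the test-field approximation. The main theorem also covers a single field with any inverse power-law potential.

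## 1 Introduction

The accelerated expansion of the universe [1] may be driven by a scalar field. Potentials $V\propto\phi^{-\alpha}$ have been studied for this purpose because they have a "tracker" solution, towards which other solutions converge [2,3,4]. Since only a finite time is available, the physical question is which initial conditions come close to the tracker by today, and how close.

For one field, linear stability in a fixed background was shown in refs. [2,3]. Steinhardt, Wang and Zlatev [4] and Kneller and Strigari [5] described large departures by combining approximate solutions with numerical integration. The field first rolls freely, then freezes, and waits for the tracker to reach it. The closest rigorous work is that of Alho, Uggla and Wainwright [6] (see also [7]). For one field and dust, including back-reaction, they showed that the tracker issues from a hyperbolic fixed point and is shadowed by an open set of nearby solutions. They left attraction from arbitrary data as a conjecture, even in the limit of negligible scalar energy.

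Inverse powers arise in supersymmetric QCD (SQCD) [8], as Binétruy [9] pointed out in this context. Masiero, Pietroni and Rosati [10] studied the $N_f$ real diagonal fields of the model. They identified the equal-field tracker as the stable attractor, and found numerically that it is missed when two fields start with a large enough ratio. They concluded that the initial state needs an approximate flavor symmetry. They also argued that a mass of order $H$ [11] extends the basin of attraction to the whole phase space. Rosati [12] later found numerically, for a related potential, that unequal fields can be harmless if both are sub-Planckian. Linear stability for several fields was studied in ref. [13].

Here we prove a global and quantitative theorem. It holds for all $N_f<N_c$ and all $2N_f^2$ real components of the meson matrix, through the radiation-matter transition and with back-reaction. The initial data determine an explicit joining time. Before that time a solution that starts far from the tracker stays far from it, and afterwards it converges at rates that we compute. To our knowledge such a result is new even for one field.

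Section 2 describes the field space. Section 3 states the theorem and Section 4 proves it. Section 5 treats the Hubble-induced mass, Section 6 works out the consequences for the initial conditions, and Section 7 concludes. We set $8\pi G=1$.

## 2 SUSY QCD

We use the model of refs. [9,10]: the superpotential of ref. [8], a canonical Kähler potential for the quarks, and motion along the D-flat directions. It describes SQCD when the vacuum expectation values (VEVs) are well above the dynamical scale $\Lambda$. Our results are statements about its equations of motion.

The flat directions are labelled by the invertible meson matrix
$$T=U\,{\rm diag}(q_i^2)\,\tilde U^\dagger,\qquad q_i>0,$$
with $U,\tilde U$ unitary. The kinetic and potential energies are
$$
\tfrac12|\dot\Phi|^2=\sum_{i,j}\frac{|(U^\dagger\dot T\tilde U)_{ij}|^2}{q_i^2+q_j^2},\qquad
V=\frac{2\Lambda^{4+\alpha}}{\prod_i q_i^{4d}}\sum_j\frac1{q_j^2},
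\tag{1}
$$
where $\Phi$ denotes a point of field space and
$$
d=\frac1{N_c-N_f},\qquad r=\frac{N_f}{N_c},\qquad \alpha=4dN_f+2=\frac{2(1+r)}{1-r}.
$$
Both energies are invariant under left and right unitary rotations of $T$, which we call flavor rotations. Real positive diagonal matrices form an invariant sector. This is the sector studied in ref. [10], and we call its solutions *diagonal*.

Put $\phi_i=2q_i$ and $\theta^\pm=(U^\dagger dU\pm\tilde U^\dagger d\tilde U)/2$. The field-space metric defined by (1) is
$$
\sum_i d\phi_i^2+\frac12\sum_{i,j}\left[(\phi_i^2+\phi_j^2)|\theta^-_{ij}|^2+\frac{(\phi_i^2-\phi_j^2)^2}{\phi_i^2+\phi_j^2}|\theta^+_{ij}|^2\right].
\tag{2}
$$
This is a cone $dR^2+R^2dn^2$, with $R^2=\sum_i\phi_i^2$ and angular coordinates $n$. We write
$$V=\mu R^{-\alpha}f(n),$$
and fix $\mu$ so that $f=1$ on the set $\mathcal O$ where all $\phi_i$ are equal. The set $\mathcal O$ is a single orbit of the flavor rotations.

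**Lemma 1.**

(a) The sets $\{f\le B\}$ are compact, and the critical set of $f$ is $\mathcal O$. On $\mathcal O$ the Hessian of $f$ is $2(\alpha+2)\Pi$, where $\Pi$ projects on the directions normal to $\mathcal O$.

(b) The function $u=N_f^{-1/2}\sum_i\phi_i$ is smooth and satisfies
$$
|\nabla u|=1,\qquad {\rm Hess}\,u\ge0,\qquad -\nabla u\cdot\nabla V\ge 4d\,\mu^{-1/\alpha}V^{1+1/\alpha}.
\tag{3}
$$

*Proof.* We have $-\partial_iV=\lambda_iV/\phi_i$, with $\lambda_i=4d+2\phi_i^{-2}/\sum_j\phi_j^{-2}$.

(a) At $R=1$, $f$ diverges when any $\phi_i\to0$, which gives compactness. At a critical point $\lambda_i/\phi_i^2$ must be independent of $i$. This quantity is strictly smaller for a larger $\phi_i$, so all $\phi_i$ are equal.

At $T\propto1$ the normal directions are the traceless Hermitian matrices, which can be diagonalized by a flavor rotation. Take $\phi_i\propto1+\epsilon_i$ with $\sum_i\epsilon_i=0$. To leading order the squared angular distance is $\epsilon^2=\sum_i\epsilon_i^2/N_f$. The factors $R^\alpha$, $\prod_i\phi_i^{-4d}$ and $\sum_i\phi_i^{-2}$ give
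$$\ln f=\left(\frac\alpha2+\frac{\alpha-2}{2}+3\right)\epsilon^2+O(\epsilon^3)=(\alpha+2)\epsilon^2+O(\epsilon^3).$$

(b) The function $u\propto{\rm Tr}(T^\dagger T)^{1/4}$ is smooth on invertible matrices. Where the $\phi_i$ are distinct, $\nabla u=N_f^{-1/2}\sum_i\partial_i$ is a unit vector, and its flow adds the same constant to every $\phi_i$.

No coefficient in (2) decreases under this flow. For the last one, write it as $2S^2\Delta^2/(S^2+\Delta^2)$ with $S=\phi_i+\phi_j$ and $\Delta=\phi_i-\phi_j$. The Lie derivative of the metric along $\nabla u$ equals $2\,{\rm Hess}\,u$, so the Hessian is non-negative. By continuity this holds everywhere.

Finally, $-\nabla u\cdot\nabla V\ge4dV/(\sqrt{N_f}\,\phi_{\min})$. Since $V$ decreases in each $\phi_i$, we also have $V\le\mu(\sqrt{N_f}\,\phi_{\min})^{-\alpha}$. These give the last inequality in (3). ∎

The cosmological equations are
$$
\nabla_t\dot\Phi+3H\dot\Phi+\nabla V=0,\qquad 3H^2=\rho_B+\rho_Q,\qquad \rho_Q=\tfrac12|\dot\Phi|^2+V.
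\tag{4}
$$
Here $\rho_B=\rho_r+\rho_m\equiv3H_B^2$, and radiation and matter are equal at $a=a_{eq}$. A prime denotes $d/dN$, with $N=\ln a$. Since $\rho_Q$ decreases and $|\Phi'|\le\sqrt6$, every solution exists for all later $a$.

## 3 The tracker solution

The natural field scale at a given epoch is
$$s(a)=\left(\mu/H_B^2\right)^{1/(\alpha+2)} .$$
Extending the rescaling used in ref. [3], we define
$$
x=\frac Rs,\qquad p=\frac{\dot R}{H_Bs},\qquad v=\frac{\dot n}{H_B},\qquad
e=\frac{\rho_Q}{H_B^2s^2}=\frac{p^2+x^2|v|^2}{2}+x^{-\alpha}f .
$$
Let $m=3+\rho_r/\rho_B$, $\beta=s'/s=m/(\alpha+2)$, $b=3-m/2$ and $h=H/H_B=\sqrt{1+s^2e/3}$. Eqs. (4) become, without approximation,
$$
\begin{aligned}
x'&=p/h-\beta x, &\qquad p'&=-(b+\beta)p+\left(x|v|^2+\alpha x^{-\alpha-1}f\right)/h,\\
n'&=v/h, & v'&=-bv-\left(2pv/x+x^{-\alpha-2}\nabla f\right)/h .
\end{aligned}
\tag{5}
$$
Derivatives of angular vectors are covariant. By Lemma 1(a), the sets $K_B=\{x+\sqrt e\le B\}$ in the space of states $z=(x,p,n,v)$ are compact.

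Setting $s=0$ and $m=4$ or $3$ gives two autonomous systems, for radiation domination (RD) and matter domination (MD). Their fixed points are the power-law solutions of refs. [9,10]:
$$
Z_m=\{x^{\alpha+2}=\alpha/\kappa,\ \ p=\beta x,\ \ n\in\mathcal O,\ \ v=0\},\qquad \kappa=\beta(b+\beta).
$$
Small perturbations have friction coefficient $\nu=b+2\beta$, as derived in Section 4.2. The radial mode has squared frequency $\omega_R^2=(\alpha+2)\kappa$. The $N_f^2-1$ flavor-breaking modes have $\omega_A^2=2(\alpha+2)\kappa/\alpha$, and the $N_f^2$ modes along $\mathcal O$ are massless.

Put $D_{R,A}=\nu^2/4-\omega_{R,A}^2$. We have $D_R<0$, because $\omega_R^2=m(b+\beta)$ and $\nu/2$ is smaller than both factors. The other quantities are:

| | $\nu$ | $D_A$ |
|---|---|---|
| RD | $3-2r$ | $-\dfrac{23-45r+24r^2-4r^3}{4(1+r)}$ |
| MD | $\dfrac32(2-r)$ | $-\dfrac{9\,(8-16r+7r^2-r^3)}{16(1+r)}$ |

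Both cubics decrease on $(0,1)$ and have no rational root there, so $D_A\ne0$. The flavor modes become overdamped above $r\simeq0.822$ in RD and $r\simeq0.685$ in MD. With $\gamma=\sqrt{\max(D_A,0)}<\nu/2$, define
$$
\sigma_-=\frac\nu2-\gamma,\qquad
\sigma_+=\begin{cases}\nu/2+\gamma&\text{for diagonal solutions,}\\ \nu&\text{in general.}\end{cases}
\tag{6}
$$
We use the RD values for $a<a_{eq}$ and the MD values afterwards.

To describe large departures from the tracker, we assign to each state a *coasting time* $\tau$ and a *freezing radius* $R_F$:
$$
\tau=a^3\int_a^\infty\frac{d\tilde a}{\tilde a^4\tilde H},\qquad 3\tilde H^2=\rho_B(\tilde a)+\rho_Q(a)\,\frac{a^6}{\tilde a^6},
\tag{7}
$$
$$
R_F^2=R^2+2\tau R\dot R+2\tau^2\rho_Q=|R\nabla R+\tau\dot\Phi|^2+2\tau^2V .
\tag{8}
$$
A free field in flat field space, with the same $R$, $\dot R$ and energy, would come to rest at radius $R_F$. In a radiation background
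$$\tau\sqrt{2\rho_Q}=\sqrt6\,{\rm arcsinh}\sqrt{\rho_Q/\rho_r},$$
which is the familiar freezing distance (compare [4,5]).

For data given at $a_{in}$, let $\rho_K(a)=\rho_Q^{in}(a_{in}/a)^6$ and
$$
X(a)=\frac{R_F^{in}+\sqrt{\rho_K(a)}/H_B(a)}{s(a)} .
\tag{9}
$$
This is an explicit function of the data, and $X'/X\le-3/(\alpha+2)$. The *joining time* $a_J$ is the first $a\ge a_{in}$ at which $X\le1$.

We measure the distance from a solution $z_*$ with $n_*\in\mathcal O$, $v_*=0$ by
$$
\delta^2=(x-x_*)^2+(p-p_*)^2+\left(\sqrt e-\sqrt{e_*}\right)^2+\tfrac12x^2|v|^2+x^{-\alpha}(f-1),
\tag{10}
$$
and we put $\bar\delta=\min(\delta,1)$. The distance vanishes exactly when the two states agree up to a flavor rotation. When it is small, the relative difference in $\rho_Q$ and the difference in the equation of state are $O(\delta)$.

Fix a final epoch $a_0$, and let $s_0=s(a_0)$. Since $\rho_Q/\rho_B=s^2e/3$, the present epoch corresponds to $s_0$ of order one. From now on $C$ and $c$ denote positive constants that depend only on $N_c$, $N_f$, $s_0$, and on $B$ where it appears. They do not depend on $\Lambda$, $a_{eq}$, $a_{in}$ or the initial data. We write $A_1\asymp A_2$ if the ratio lies between two such constants.

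**Theorem 1.** Up to flavor rotations, eqs. (4) have exactly one solution $z_*$ for which $x+\sqrt e$ stays bounded as $a\to0$. This solution, the tracker, has constant $n_*\in\mathcal O$. For every solution and all $a_{in}\le a\le a_0$,
$$
c\,\bar\delta(a_{in})\,e^{-I_+(a)}\ \le\ \bar\delta(a)\ \le\ C\,\bar\delta(a_{in})\,e^{-I_-(a)},\qquad
I_\pm(a)=\int_{a_J}^{\max(a,a_J)}\sigma_\pm\frac{d\tilde a}{\tilde a}.
\tag{11}
$$

For diagonal solutions with $r\le2/3$ we have $\sigma_+=\sigma_-$, so (11) determines $\bar\delta$ up to a constant factor.

The theorem also holds for one real field with $V=\mu\phi^{-\alpha}$ and any $\alpha>0$, with $\sigma_\pm=\nu/2$. In the proof one drops the angular variables, takes $u=\phi$, and replaces $4d$ by $\alpha$.

## 4 The approach to the tracker

### 4.1 The freezing radius

Far from the tracker the fields may bounce repeatedly off the walls $\phi_i=0$, and they may dominate the expansion. We control this stage without following the trajectory. The identity used below is a cosmological analogue of the pseudo-conformal law of scattering theory [14].

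For $\tilde a\ge a$, the function $\tilde H$ in (7) satisfies
$$\max\left[H(a/\tilde a)^3,\ H_B(a/\tilde a)^2\right]\le\tilde H\le H(a/\tilde a)^{3/2}.$$
Integrating gives
$$
2/3\le H\tau\le1+\ln h\le h .
\tag{12}
$$
Regard $\tau$ as a function of $a$ and $k=a^6\rho_Q$. Eqs. (4) give $\dot k=6Ha^6V$. Since $\tilde a^6\tilde H^2$ increases with $\tilde a$, we have $0\le-\partial\tau/\partial k\le\tau/(6a^6H^2)$. Therefore
$$
\dot\tau=3H\tau-1-\vartheta\,\tau V/H,\qquad 0\le\vartheta\le1 .
\tag{13}
$$

The virial and energy equations are
$$\frac{d}{dt}(R\dot R)=2\rho_Q+(\alpha-2)V-3HR\dot R,\qquad \dot\rho_Q=-6H(\rho_Q-V).$$
Differentiate (8) and insert these together with (13). All terms that do not contain $V$ cancel, leaving
$$
\frac{d}{dt}R_F^2=2\tau V\left[\Gamma-\vartheta\,\frac{R\dot R+2\tau\rho_Q}{H}\right],\qquad \Gamma=\alpha-2+6H\tau\ge\alpha+2 .
\tag{14}
$$
Because $\dot R^2\le2\rho_Q$, we have $(R\dot R+2\tau\rho_Q)^2\le2\rho_QR_F^2\le6H^2R_F^2$. Consequently
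$$
\tau V\Gamma\le\frac{d}{dt}R_F^2\le3\tau V\Gamma\qquad\text{whenever } R_F\le1/\sqrt6 .
\tag{15}
$$

**Lemma 2.** Every solution satisfies $R_F\ge\min(R_F^{in},1/\sqrt6)$ and $\rho_Q\ge\rho_K$. There is a constant $C_1$ such that, whenever $R_F^{in}+C_1s(a)<1/\sqrt6$,
$$
R_F^{in}\le R_F(a)\le R_F^{in}+C_1s(a),\qquad \rho_Q\le2\rho_K+2R_F^2\rho_B .
\tag{16}
$$

*Proof.* The lower bounds follow from (15) and $\dot k\ge0$. For the upper bounds, consider an interval starting at $a_{in}$ on which $R_F\le1/\sqrt6$. All integrals below run over this interval. On it $R_F$ increases, and (15) gives $\int\tau V\,dt\le R_F^2/2$.

Let
$$y=u+\tau\dot u=\nabla u\cdot(R\nabla R+\tau\dot\Phi).$$
By (8), $|y|\le R_F$. From (3), (4), (13) and $|\dot u|\le\sqrt6H$,
$$
\dot y=\tau(\ddot u+3H\dot u)-\vartheta\tau V\dot u/H\ \ge\ 4d\,\mu^{-1/\alpha}\tau V^{1+1/\alpha}-\sqrt6\,\tau V .
$$
Integration yields
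$$
\int\tau V^{1+1/\alpha}dt\le C\mu^{1/\alpha}R_F .
$$
Next, (12) gives
$$
\int\tau\,\Gamma^{\alpha+1}dt\le C\int\frac{(1+\ln h)^{\alpha+2}}{h^2}\,\frac{dN}{H_B^2}\le\frac{C}{H_B^2(a)} .
$$
Applying Hölder's inequality to (15), with these two estimates, we find
$$
R_F^2-(R_F^{in})^2\le C\,R_F^{\alpha/(\alpha+1)}\,s^{(\alpha+2)/(\alpha+1)} .
$$
Put $\Delta=R_F-R_F^{in}$, so that $0\le\Delta\le R_F$. The left side is at least $\Delta\,R_F$. Hence $\Delta^{(\alpha+2)/(\alpha+1)}\le Cs^{(\alpha+2)/(\alpha+1)}$, that is, $\Delta\le C_1s$. Under the hypothesis of the lemma, this bound prevents $R_F$ from reaching $1/\sqrt6$ before $a$.

For the energy, write $k'=(2V/H^2)(k+a^6\rho_B)$. By (12),
$$J\equiv\int \frac{2V}{H^2}\,dN\le3\int\tau V\,dt\le\frac32R_F^2\le\frac14.$$
As $a^6\rho_B$ increases, Grönwall's inequality gives $k\le e^Jk_{in}+(e^J-1)a^6\rho_B$. This implies the last bound in (16). ∎

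Now let $Y=R_F/s+\sqrt e$, so that $Y(a_{in})=X(a_{in})$. From (8) and (12), $|R_F/s-x|\le\sqrt{2e}$, and thus $Y\asymp x+\sqrt e$. Lemma 2 gives
$$
Y\ge\min\left(X,\ \frac1{\sqrt6\,s}\right),
\tag{17}
$$
$$
X\le B\ \text{ and }\ s\le s_B\equiv\frac1{3(B+C_1)}\quad\Longrightarrow\quad Y\le C .
\tag{18}
$$

These bounds also construct the tracker. Start solutions at times $a_j\to0$ with $x=1$, $p=0$, $v=0$ and a fixed $n\in\mathcal O$. They keep $n$ constant and have $X\le3$. By (18) they remain in a fixed compact set while $s\le s_3$.

By the Arzelà-Ascoli theorem, a subsequence converges to a solution $z_*$ that stays in this set at all sufficiently early times. Only a bounded number of e-folds separates $s_3$ from $s_0$. During them $\rho_Q$ decreases and $|R'|\le\sqrt6$. Hence $x_*+\sqrt{e_*}\le C$ for all $a\le a_0$, and (10) gives
$$
1+\delta\asymp1+Y .
\tag{19}
$$

### 4.2 Bounded solutions

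**Lemma 3.** If a solution stays in $K_B$ for $N_1\le N\le N_2\le\ln a_0$, then
$$
c\,\delta(N_1)\exp\left(-\int_{N_1}^{N_2}\sigma_+dN\right)\le\delta(N_2)\le C\,\delta(N_1)\exp\left(-\int_{N_1}^{N_2}\sigma_-dN\right).
$$

*Proof.* Enlarge $B$ so that $K_B$ contains the tracker. Let $\bar m=4$ before $a_{eq}$ and $\bar m=3$ afterwards. In this proof $\beta,b,\kappa,\nu,D_{R,A}$ take their values at $\bar m$.

*Step 1: a quadratic form.* Define
$$
\eta=x-x_*,\qquad \pi=p-p_*,\qquad \xi=\frac{\nabla f}{2(\alpha+2)},\qquad y_R=\pi+\frac b2\eta,\qquad y_A=v+\frac\nu2\xi,
$$
$$
\mathcal L=y_R^2+|D_R|\,\eta^2+|y_A|^2+|D_A|\,|\xi|^2 .
$$
By Lemma 1(a), $f-1\asymp|\xi|^2$ on $K_B$. By (5), the derivatives of $\eta,\pi,\xi,v$ are $O(\delta)$ there. Thus
$$
\mathcal L\asymp\delta^2,\qquad|\mathcal L'|\le C\mathcal L\qquad\text{on }K_B .
\tag{20}
$$

Suppose now that $z$ and $z_*$ are within a small distance $\varepsilon$ of $Z_{\bar m}$, and that $|m-\bar m|+s^2\le\varepsilon$. Extend $\Pi$ to a smooth orthogonal projector near $\mathcal O$. Then $\Pi\xi=\xi+O(|\xi|^2)$. Up to errors $O(\varepsilon\delta)$, eqs. (5) give
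$$
\eta'=\pi-\beta\eta,\qquad \pi'=-(b+\beta)\pi-(\alpha+1)\kappa\eta,\qquad \xi'=\Pi v,\qquad v'=-\nu v-\omega_A^2\xi .
$$
This is the spectrum quoted in Section 3. In terms of $y_R$ and $y_A$ it reads
$$
\begin{aligned}
\eta'&=y_R-\tfrac\nu2\eta,&\qquad y_R'&=-\tfrac\nu2y_R+D_R\eta,\\
\xi'&=\Pi y_A-\tfrac\nu2\xi,& y_A'&=-\tfrac\nu2y_A+D_A\xi-\tfrac\nu2(1-\Pi)y_A .
\end{aligned}
$$
With $g=|(1-\Pi)y_A|^2$, we obtain
$$
\mathcal L'=-\nu\mathcal L+4\gamma^2\,\xi\cdot\Pi y_A-\nu g+O(\varepsilon)\mathcal L .
$$
The second term is at most $2\gamma(\mathcal L-g)$ in modulus, and $2\gamma<\nu$. For diagonal solutions $g=O(\varepsilon)\mathcal L$, because their sector meets $\mathcal O$ orthogonally. In all cases, therefore,
$$
-(2\sigma_++C\varepsilon)\,\mathcal L\le\mathcal L'\le-(2\sigma_--C\varepsilon)\,\mathcal L .
\tag{21}
$$
By (20), this also holds when $\varepsilon$ is not small, after increasing $C$.

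*Step 2: the autonomous systems.* For $s=0$ and $m=\bar m$, eqs. (5) imply
$$
E=\tfrac12\left(x'^2+x^2|v|^2+\kappa x^2\right)+x^{-\alpha}f,\qquad E'=-\nu\left(x'^2+x^2|v|^2\right).
\tag{22}
$$
The sublevel sets of $E$ are compact. By LaSalle's principle [15], each solution approaches the largest invariant set on which $E'=0$. By Lemma 1(a), this set is $Z_{\bar m}$.

For one field in MD, this elementary step settles the conjecture of ref. [6] that the tracker point attracts all interior orbits on their boundary $\bar\varphi=0$. Their coordinates on that boundary are $p/\sqrt e$ and a multiple of $\sqrt e/x$.

Step 1, with a fixed point in place of $z_*$, shows that the attraction is locally exponential. By compactness it is then uniform on $K_B$. There is thus a number $\ell$ such that $\ell$ e-folds of either autonomous flow reduce the distance from $Z_{\bar m}$ by at least a factor two, for every starting point in $K_B$.

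*Step 3: the full system.* Let $\mathsf d(N)$ be the distance of $z(N)$ from $Z_{\bar m}$. On compact sets the full and autonomous vector fields differ by $O(|m-\bar m|+s^2)$. Moreover
$$|m-\bar m|\le e^{-|N-N_{eq}|},\qquad s^2\le s_0^2\,e^{-6(N_2-N)/(\alpha+2)}.$$
Comparing the two flows over $\ell$ e-folds gives
$$
\mathsf d(N+\ell)\le\tfrac12\mathsf d(N)+C\left(e^{-|N-N_{eq}|}+e^{-c(N_2-N)}\right).
$$
If the interval contains $N_{eq}$, this inequality holds simply because $\mathsf d$ is bounded. Iterating it, we find
$$
\mathsf d(N)\le\varepsilon(N)\equiv C\left(e^{-c(N-N_1)}+e^{-c|N-N_{eq}|}+e^{-c(N_2-N)}\right).
$$
The same estimate holds for $z_*$.

We can therefore use (21) with this $\varepsilon(N)$. Its integral over $[N_1,N_2]$ is bounded independently of the length of the interval. Integrating (21) and using (20) proves the lemma. The change in the definition of $\mathcal L$ at $N_{eq}$ costs only a bounded factor. ∎

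### 4.3 Proof of Theorem 1

By (19), the region $\delta\le1$ lies in a fixed $K_B$. By (20), $\bar\delta$ therefore changes by at most a bounded factor over a bounded number of e-folds. The same is true of $e^{-I_\pm}$. It is thus enough to prove (11) when $s(a)$ is smaller than a constant of our choice.

Using (19), choose $B\ge1$ so that $Y\ge B$ implies $\delta\ge1$. Assume that $s(a)\le s_B$, which also gives $1/(\sqrt6\,s)\ge B$. Let $a_B$ be the first time, not before $a_{in}$, at which $X\le B$. Then
$$0\le\ln(a_J/a_B)\le\tfrac13(\alpha+2)\ln B .$$

If $a_B>a_{in}$, eq. (17) shows that $\bar\delta=1$ from $a_{in}$ to $\min(a,a_B)$. So in every case $\bar\delta(\min(a,a_B))=\bar\delta(a_{in})$. This proves (11) when $a\le a_B$.

If $a>a_B$, eq. (18) confines the solution to a fixed compact set between $a_B$ and $a$. On that set $\bar\delta\asymp\delta$, and Lemma 3 gives (11).

Finally, take any solution with $x+\sqrt e$ bounded as $a\to0$. Then $X(a_{in})$ is bounded, so $a_J\to0$ as $a_{in}\to0$. The upper bound in (11) gives $\delta\equiv0$, which proves uniqueness. ∎

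## 5 Interaction with the visible sector

Couplings to the radiation bath can induce a mass term [11,10], which in our variables is $\frac12\zeta H^2R^2$. The coefficient $\zeta$ is called $\beta_1$ in ref. [10], where the value $0.3$ is used.

This form of the coupling applies at sub-Planckian fields. In this section we accordingly treat the scalars as test fields in RD. We set $h=1$ and $m=4$ in (5), and add $-\zeta x$ to $p'$. The effect is to replace $\kappa$ by $\kappa+\zeta$ in the fixed point, in $\omega^2_{R,A}$ and in (22), while $\nu$ is unchanged. We measure $\delta$ from the shifted fixed point, and constants may now depend on $\zeta$.

**Theorem 2.** Let $\zeta>1/4$ and $r\le4/5$. For arbitrarily large initial data and all $a\ge a_{in}$,
$$
\delta(a)\le C\,\delta(a_{in})\,(a_{in}/a)^{3/2-r}.
\tag{23}
$$
For diagonal solutions the reverse inequality also holds, with another constant.

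*Proof.* Let $W=x^{-\alpha}f$ and
$$
G=(p+x/2)^2+x^2|v|^2+(\zeta-\tfrac14)x^2+2W\asymp x^2+e .
$$
Using $\nu^2/4-\kappa=1/4$, direct differentiation gives
$$
G'=-\nu G+\nu(\alpha+2)W .
\tag{24}
$$
Since $0\le2W\le G$, the function $G$ changes by a bounded factor in one e-fold.

By (3), $\tilde u=u/s$ obeys
$$\tilde u''+\nu\tilde u'+(\kappa+\zeta)\tilde u\ge4d\,W^{1+1/\alpha},$$
and $|\tilde u|+|\tilde u'|\le C\sqrt G$. Integrating over one e-fold gives $\int W^{1+1/\alpha}dN\le C\sqrt{G}$. Hölder's inequality then gives $\int W\,dN\le CG^{\alpha/(2\alpha+2)}$. For $G\ge1$, eq. (24) becomes
$$
\ln G(N+1)-\ln G(N)=-\nu+O\left(G(N)^{-1/2}\right).
$$
As long as $G$ exceeds a large constant $G_0$, it decreases geometrically, so the error terms have a bounded sum. Hence $\delta^2\asymp G\asymp G_{in}(a_{in}/a)^\nu$ during this stage.

Once $G<G_0$, the decreasing function $E$ keeps the solution in a fixed compact set. The proof of Lemma 3 then applies, with $\gamma=0$ because $r\le4/5$. Since $\nu/2=3/2-r$, the result follows. ∎

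Let $\Omega=\rho_Q/3H^2$. For diagonal data far from the tracker, Theorem 2 reads
$$
\delta(a)\asymp\frac{R_{in}+\sqrt{\Omega_{in}}}{s(a)}\left(\frac{a_{in}}a\right)^{1/2}.
\tag{25}
$$
We will see that without the mass the joining condition is $R_{in}+\sqrt{\Omega_{in}}\lesssim s(a)$. The mass therefore widens the allowed range by a factor of order $(a/a_{in})^{1/2}$. Raising $\zeta$ further above $1/4$ does not improve the exponent.

This makes the proposal of ref. [10] precise. At any finite time the basin is bounded. It nevertheless contains all data in the test-field regime once $s(a)(a/a_{in})^{1/2}$ is large.

## 6 Initial conditions

We return to the full equations (4), without the mass term.

**Corollary.** Fix the model and $a_0$, and consider any sequence of initial data with $a_{in}\to0$. Then $\delta(a_0)\to0$ if and only if
$$
R_F^{in}\to0\qquad\text{and}\qquad a_{in}^6\,\rho_Q^{in}\to0 .
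\tag{26}
$$

*Proof.* Both $s$ and $a^3H_Bs$ tend to zero with $a$. By (9), condition (26) is therefore equivalent to $a_J\to0$, and this implies $\delta(a_0)\to0$ by (11).

Conversely, suppose that $a_J$ stays bounded away from zero along a subsequence. Then $X(a_{in})\to\infty$, so $\bar\delta(a_{in})=1$ eventually, by (19). The lower bound in (11) keeps $\delta(a_0)$ away from zero. ∎

The criterion involves only $R$, $\dot R$ and $\rho_Q$. The VEV ratios, the phases and the flavor mixing enter only through these three numbers.

The result is especially simple when $\dot R_{in}\ge0$ and $\Omega_{in}\le1/2$, which includes subdominant fields released from rest. Eqs. (8), (9) and (12) then give
$$
X\asymp\frac{\varrho}{s(a)},\qquad \varrho=R_{in}+\sqrt{\Omega_{in}} .
$$
If $a_J\le a_0$, it follows that $s(a_J)\asymp\varrho$. When $a_J=a_{in}$ one uses $x+\sqrt e\ge1$ here. Take diagonal data, $r\le2/3$ and $a_{eq}<a_0$, and put $s_{eq}=s(a_{eq})$. Then (11) becomes
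$$
\frac{\bar\delta(a_0)}{\bar\delta(a_{in})}\asymp
\begin{cases}
1,&\varrho\ge s_0,\\[4pt]
(\varrho/s_0)^{\frac{2-r}{1-r}},&s_{eq}\le\varrho\le s_0,\\[4pt]
(s_{eq}/s_0)^{\frac{2-r}{1-r}}\,(\varrho/s_{eq})^{\frac{3-2r}{2-2r}},&\varrho\le s_{eq}.
\end{cases}
\tag{27}
$$
One formula thus covers both the "undershoot" and the "overshoot" solutions of ref. [4].

Consider the example of ref. [10], $N_f=2$ and $N_c=6$. Here $\alpha=4$, and the two exponents in (27) are $5/2$ and $7/4$. With $\chi=q_1/q_2\ge1$ one has $f=(\chi+\chi^{-1})^3/8$. For fields released from rest,
$$
\varrho\asymp\sqrt{\Omega_{in}}+\left(\frac{\chi^3\rho_B^0}{\rho_Q^{in}}\right)^{1/4},
\tag{28}
$$
where $\rho_B^0=\rho_B(a_0)$. At fixed energy, the largest ratio compatible with joining the tracker by today therefore scales as
$$
\chi_{\max}\asymp\left(\rho_Q^{in}/\rho_B^0\right)^{1/3}.
\tag{29}
$$
At redshift $10^{10}$ the right side is at most about $10^{12}$. This is consistent with the failure reported in ref. [10] for $\chi=10^{15}$. At rest and with subdominant energy, that ratio requires $R_{in}/s_0\gtrsim50$. The tracker is missed because the larger field is super-Planckian.

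A large ratio by itself does no harm. Fix a small $\Omega_{in}$, take $R_{in}=\sqrt{\Omega_{in}}$, and let $a_{in}$ decrease. Then $\chi\propto a_{in}^{-4/3}$ grows without bound. Yet by (27), $\delta(a_0)$ stays within a constant factor of its value for equal fields with the same energy.

Very large ratios of this kind occur at weak coupling. For $s_0\sim1$, the values $\Omega_{in}\sim10^{-4}$ and $\chi\sim10^{10}$ at redshift $10^{11}$ give $R_{in}\sim10^{-2}$ and $q_2\sim10^{-12}$, well above $\Lambda\sim10^{-15}$.

## 7 Conclusions

We have bounded the distance from the SQCD tracker from above and below, for arbitrary initial data on the full meson field space and with back-reaction included. The nonlinear stage is controlled by the freezing radius. While it is sub-Planckian, this radius cannot decrease, and it can grow only by an amount of the order of the tracker's own radius.

This replaces the flavor-symmetry requirement of ref. [10] by the criterion (26), and in the diagonal sector with $r\le2/3$ by the sharp law (27). With a Hubble-induced mass $\zeta>1/4$, the allowed range of initial amplitudes grows by a factor of order $(a/a_{in})^{1/2}$.

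The lower bound also has a phenomenological use. SQCD always has $\alpha>2$, and such exponents fit the data much better off the tracker than on it [5]. Theorem 1 identifies the initial data that avoid it.

The exponents and the joining time are explicit, but the constant prefactors come from compactness arguments and have not been computed. For non-diagonal solutions, or when the flavor modes are overdamped, the two rates in (11) differ, as they already do in the linearized problem. Supergravity and Kähler corrections, which matter at Planckian fields and near $q_i\sim\Lambda$, lie outside the model considered here.
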